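\documentclass{amsart}

\usepackage{mathtools}
\usepackage{amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{Tr}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\Ch}{\mathrm{T}}
\newcommand{\Toe}{\mathcal{T}}
\newcommand{\Han}{\mathcal{H}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Normal approximation for traces: a short proof]{A short proof of the multivariate normal approximation for traces of orthogonal and symplectic matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $U$ be a Haar distributed orthogonal or symplectic matrix of size $2n$ or $2n+1$. Courteaut and Johansson proved that the normalized traces of $U,\dots,U^m$ are jointly Gaussian up to an error in total variation of $\Gamma(2\frac nm+1)^{-\frac12}$ times an explicit correction, when $n\geq m^4$ and $m$ is large. We give a short and self-contained proof of their theorem, with smaller bounds in the whole range $n\geq m^3$ that they consider. In particular the correction can be omitted. The new step is an estimate of the characteristic function by Chebyshev polynomials and the min-max principle, which covers all large frequencies at once.
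\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

The traces of the powers of a Haar distributed matrix $U$ from a compact classical group are remarkably close to independent Gaussians. Diaconis and Shahshahani \cite{DS} discovered that their joint moments are exactly Gaussian up to an order proportional to the size of the matrix. In total variation, Stein \cite{Stein} proved a super-polynomial rate for one trace of an orthogonal matrix. Johansson \cite{J} then treated fixed linear combinations of traces, with a super-exponential rate for the unitary group and an exponential one for the other groups. The joint law of the first $m$ traces, with $m$ allowed to grow, was studied by Johansson and Lambert \cite{JL} in the unitary case and by Courteaut and Johansson \cite{CJ} in the orthogonal and symplectic cases. Sharper results for a single power can be found in \cite{CJL} and \cite{Irfan}, and bounds in Wasserstein distance in \cite{DoblerStolz}.

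The purpose of this paper is to simplify the proof of the main theorem of \cite{CJ}. The original proof, which is the only one we know of, estimates the characteristic function in three regimes. Small frequencies are handled by a determinant identity of Basor and Ehrhardt \cite{BE}. The intermediate and large frequencies are the hard part. They need two complex deformations of the eigenvalue integral, a second Fredholm determinant and a sublevel set estimate for trigonometric polynomials. A third Fredholm determinant gives the tail bounds which lead from $L_2$ to total variation. Here one lemma of linear algebra, Lemma \ref{key}, replaces both the intermediate and the large regime, and no tail bounds for the traces are needed. \\

Let $U$ be Haar distributed on one of $O(2n)^\pm$, $O(2n+1)^\pm$ and $Sp(2n)$, where the sign is that of the determinant. All statements and proofs below apply to the five cases simultaneously. Put $X_k=\frac1{\sqrt k}(\tr U^k-\E[\tr U^k])$ and $\mathbf X=(X_1,\dots,X_m)$. We write $\mathscr P$ for the density of $\mathbf X$, $F(\xi)=\E[e^{i\xi\cdot\mathbf X}]$ for its characteristic function, and $\Psi$ for the standard normal density on $\R^m$. As in \cite{CJ}, let
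\[
\Delta^{(2)}_{n,m}=\|\mathscr P-\Psi\|_{L_2},\qquad \Delta^{(1)}_{n,m}=\|\mathscr P-\Psi\|_{L_1},\qquad N=\frac nm,
\]
and let $\Omega_m$ be the volume of the unit ball in $\R^m$. We assume throughout that
\begin{equation}\label{standing}
m\geq3,\qquad N\geq 3m .
\end{equation}
This includes the range $m\geq3$, $n\geq m^3$ of \cite{CJ}.

\begin{thm}\label{L2}
Under the assumption (\ref{standing}),
\begin{equation}\label{maineq}
\Delta^{(2)}_{n,m}\leq 60\Big(\frac{e}{3N}\Big)^N+\sqrt{\Omega_m}\,n^{m/2}\exp\Big(-\frac{N^2}{100\,m^{5/2}}\Big).
\end{equation}
\end{thm}

Any such bound carries over to the total variation.

\begin{thm}\label{L1}
If $\Delta^{(2)}_{n,m}\leq\Delta\leq 1/e$, then $\Delta^{(1)}_{n,m}\leq 4(8\log\Delta^{-1})^{m/4}\Delta$.
\end{thm}

The two theorems together give the following rates.

\begin{cor}\label{approx}
\begin{enumerate}[(a)]
\item If $N\geq 200\,m^{5/2}\log N$, then
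\[
\max\big(\Delta^{(1)}_{n,m},\Delta^{(2)}_{n,m}\big)\leq N^{-N}\leq\frac1{\sqrt{\Gamma(2N+1)}} .
\]
Each column of the table below is sufficient for this hypothesis.
\[
\begin{array}{|l|l|l|l|l|l|l|l|}\hline
n\geq & m^4 & m^5 & m^6 & m^7 & m^8 & m^9 & m^{10}\\ \hline
m\geq & 10^{9} & 300 & 26 & 10 & 6 & 5 & 4\\ \hline
\end{array}
\]
\item If $n\geq m^3$ and $m\geq10^9$, then $\Delta^{(1)}_{n,m}\leq \exp(-N^{3/4}/200)\leq N^{-2\sqrt N}$.
\end{enumerate}
\end{cor}

These three statements imply Theorem 0.1, Theorem 0.2 and Corollary 0.3 of \cite{CJ}, constants included. The comparison is made in Remark \ref{compare}.

Here is the idea behind Lemma \ref{key}. Up to a phase, $F(\xi)$ is the determinant of multiplication by a unimodular function $e^{ig}$, compressed to a space $E$ of trigonometric polynomials of degree at most $n$. This compression is a contraction, so it is enough to find a subspace of $E$ which $e^{ig}$ moves almost entirely out of $E$. We start from explicit functions $q$ for which $e^{ig}q$ has frequency larger than $n$ on average, and suppress the frequencies of $e^{ig}q$ in $[-n,n]$ with a Chebyshev polynomial of degree $r$. This raises the degree of $q$ by at most $rm$, however large $\xi$ is.

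The general scheme, Plancherel's theorem combined with a Fredholm determinant at small frequencies, is taken from \cite{JL} and \cite{CJ}. Hadamard's inequality, which we use in a basis adapted to $g$, is applied in the standard basis at very large frequencies in \cite{JL} and \cite{CJL}. Chebyshev polynomials of a matrix are a classical tool in numerical linear algebra, both to amplify the edge of the spectrum \cite{Kaniel} and to exploit a band structure \cite{DMS}. We have not seen them used for the present problem. \\

In Section 1 we derive two determinant formulas for $F$. Section 2 uses the second one to compare $F$ with the Gaussian at small frequencies, and Section 3 uses the first one to bound $F$ everywhere else. The theorems and the corollary are deduced in Section 4.

\section{Preliminaries}

To each of the five cases we attach a number $\kappa\in[n,n+1]$ and a sign $\epsilon$:
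\[
\begin{array}{|c|c|c|c|c|c|}\hline
 & O(2n)^+ & O(2n)^- & O(2n+1)^+ & O(2n+1)^- & Sp(2n)\\ \hline
\kappa & n & n & n+1/2 & n+1/2 & n+1\\ \hline
\epsilon & +1 & -1 & -1 & +1 & -1\\ \hline
\end{array}
\]
We work in $L_2=L_2([-\pi,\pi],\frac{\d\theta}{2\pi})$ with the orthonormal basis $e^{i\nu\theta}$, $\nu\in\kappa+\Z$, and we call these numbers $\nu$ frequencies. Let $Rf(\theta)=f(-\theta)$. The subspace $L_2^\epsilon=\{f:Rf=\epsilon f\}$ has the orthonormal basis $e_\nu=(e^{i\nu\theta}+\epsilon e^{-i\nu\theta})/\sqrt2$, $\nu>0$, to which $e_0=1$ is added in the case of $O(2n)^+$. Let $E$ be the span of the $e_\nu$ with $\nu<\kappa$, let $P$ be the orthogonal projection of $L_2^\epsilon$ onto $E$, and let $Q=1-P$.

Apart from deterministic eigenvalues at $\pm1$, which do not affect $\mathbf X$, the eigenvalues of $U$ are $e^{\pm i\theta_1},\dots,e^{\pm i\theta_p}$ with $p=\dim E$. By the Weyl integration formula (see Chapter 3 in \cite{Meckes}), the angles have the law
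\begin{equation}\label{weyl}
\frac1{p!}\big|\det(e_\nu(\theta_j))_{\nu<\kappa,\,j\leq p}\big|^2\prod_{j=1}^p\frac{\d\theta_j}{\pi}\qquad\text{on }[0,\pi]^p .
\end{equation}
For $\xi\in\R^m$ we define
\[
g(\theta)=2\sum_{k=1}^m\frac{\xi_k}{\sqrt k}\cos k\theta,\qquad \sigma=\sigma(\xi)=\|g'\|_{L_2}=\Big(2\sum_{k=1}^m k\xi_k^2\Big)^{1/2}.
\]
A function and the operator of multiplication by it are denoted by the same symbol. The determinant of a compression such as $Pe^{ig}P$ is always taken on the range of the projection.

\begin{lemma}\label{heine}
We have $F(\xi)=e^{-i\tr PgP}\det(Pe^{ig}P)$. In particular $|F(\xi)|=|\det(Pe^{ig}P)|$.
\end{lemma}

\begin{proof}
Let $S=\sum_jg(\theta_j)$, so that $\xi\cdot\mathbf X=S-\E[S]$. By (\ref{weyl}) and the Cauchy-Binet (Andr\'eief) identity, $\E[e^{tS}]=\det(Pe^{tg}P)$ for all complex $t$. Differentiating at $t=0$ gives $\E[S]=\tr PgP$, and $t=i$ gives the result.
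\end{proof}

For a function $a$ of $z=e^{i\theta}$ with Fourier coefficients $\hat a_k$, write $\tilde a(z)=a(1/z)$ and
\[
\Toe(a)=(\hat a_{j-k})_{j,k\geq0},\qquad \Han(a)=(\hat a_{2\kappa+j+k})_{j,k\geq0}.
\]
We denote the trace norm by $\|\cdot\|_{J_1}$. We use the following textbook properties of Fredholm determinants \cite{GGK}: they are multiplicative, they factor over the diagonal blocks of a block triangular operator, they satisfy $(\log\det W_t)'=\tr W_t'W_t^{-1}$ along a path of invertible operators which is smooth in trace norm, and
\begin{equation}\label{detbound}
|\det(1+K)-1|\leq e^{\|K\|_{J_1}}-1 .
\end{equation}

The next proposition is the identity of Basor and Ehrhardt for our symbol. We include a proof to keep the paper self-contained, and claim no novelty for it. It combines the triangular splitting of \cite{BE}, \cite{Ehrhardt} and \cite{BD} with B\"ottcher's use of Jacobi's theorem on minors \cite{Bottcher}.

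\begin{prop}[\cite{BE}]\label{BE}
Let $b(z)=i\sum_{k=1}^m\xi_kz^k/\sqrt k$ and $K=\Han(e^{\tilde b-b})$. Then
\[
F(\xi)=e^{-\|\xi\|^2/2}\det(1+\epsilon K).
\]
\end{prop}

\begin{proof}
In the basis $(e_\nu)$ of $L_2^\epsilon$, multiplication by an even function $a$ has the entries $\hat a_{\mu-\nu}+\epsilon\hat a_{\mu+\nu}$ for $\mu,\nu>0$. So the matrix $B$ of $ig=b+\tilde b$ is banded, and it is Toeplitz outside a finite corner. Write $B=B_-+B_+$ with $B_-$ lower triangular and $B_+$ strictly upper triangular. Since doubly infinite Toeplitz matrices commute, $[B_+,B]=[B_+,B_-]$ has finitely many nonzero entries. For large $M$ its trace is therefore
\[
\sum_{\mu<M}[B_+,B_-]_{\mu\mu}=\sum_{\mu<M\leq\nu}B_{\mu\nu}B_{\nu\mu}=\sum_{k=1}^mk\hat b_k^2=-\|\xi\|^2 .
\]
The operators $W_t=e^{-tB_-}e^{tB}e^{-tB_+}$ satisfy
\[
W_t'W_t^{-1}=e^{-tB_-}[B_+,e^{tB}]e^{-tB}e^{tB_-}=\int_0^te^{-tB_-}e^{sB}[B_+,B]e^{-sB}e^{tB_-}\,\d s ,
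\]
which has trace $-t\|\xi\|^2$. Hence $W=W_1$ is a trace class perturbation of the identity and $\det W=e^{-\|\xi\|^2/2}$. Taking determinants in $WP+Q=W(P+W^{-1}Q)$ gives Jacobi's identity
\[
\det(PWP)=e^{-\|\xi\|^2/2}\det(QW^{-1}Q).
\]
By triangularity the left-hand side is $e^{-\tr PBP}\det(Pe^BP)=F(\xi)$. Since $2\kappa>m$, we have $QB_-Q=\Toe(b)$ and $QB_+Q=\Toe(\tilde b)$ in the basis $(e_{\kappa+j})_{j\geq0}$. By triangularity again,
\[
QW^{-1}Q=\Toe(e^{\tilde b})\big(\Toe(e^{-b-\tilde b})+\epsilon\Han(e^{-b-\tilde b})\big)\Toe(e^b)=1+\epsilon K .
\]
The last step uses $\Toe(\tilde c)\Toe(a)\Toe(c)=\Toe(\tilde cac)$ and $\Toe(\tilde c)\Han(a)\Toe(c)=\Han(\tilde c^2a)$ for the entire function $c=e^b$, and both identities follow by multiplying out the matrices.
\end{proof}

\section{Gaussian approximation}

The frequencies with $\sigma\leq N$ produce the first term of (\ref{maineq}).

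\begin{prop}\label{regime1}
We have
\[
\Big(\int_{\sigma\leq N}\big|F(\xi)-e^{-\|\xi\|^2/2}\big|^2\frac{\d\xi}{(2\pi)^m}\Big)^{1/2}\leq60\Big(\frac e{3N}\Big)^N .
\]
\end{prop}

\begin{proof}
Let $y\geq\frac3{2m}$ and $z=e^{y+i\theta}$. By Cauchy's formula,
\[
K_{jk}=\int_{-\pi}^\pi e^{\tilde b(z)-b(z)}z^{-2\kappa}z^{-j}z^{-k}\frac{\d\theta}{2\pi}.
\]
The matrix $(z^{-j}z^{-k})_{j,k\geq0}$ has rank one and trace norm $(1-e^{-2y})^{-1}\leq1+\frac1{2y}\leq1+\frac m3$. Therefore
\begin{equation}\label{tracenorm}
\|K\|_{J_1}\leq\Big(1+\frac m3\Big)e^{-2ny}\int_{-\pi}^\pi e^{\xi\cdot w(\theta)}\frac{\d\theta}{2\pi},\qquad w_k(\theta)=\frac{2\cosh ky\,\sin k\theta}{\sqrt k}.
\end{equation}
We use this for two values of $y$. Note that, by the convexity of $\sinh$ on $[0,\infty)$,
\begin{equation}\label{cosh}
\cosh^2ky\leq1+\frac{k^2}{m^2}\sinh^2my,\qquad 1\leq k\leq m .
\end{equation}

First take $y=\frac3{2m}$. The Cauchy-Schwarz inequality and (\ref{cosh}) give
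\[
\xi\cdot w\leq\sigma\Big(2\sum_{k=1}^m\frac{\cosh^2ky}{k^2}\Big)^{1/2}\leq\sigma\Big(\frac{\pi^2}3+\frac{2\sinh^2(3/2)}m\Big)^{1/2}\leq\frac83\sigma .
\]
For $\sigma\leq N$ we obtain $\|K\|_{J_1}\leq e^{m/3-3N+8N/3}\leq1$. Proposition \ref{BE} and (\ref{detbound}) then show that
\begin{equation}\label{pointwise}
\big|F(\xi)-e^{-\|\xi\|^2/2}\big|\leq2\|K\|_{J_1}e^{-\|\xi\|^2/2},\qquad\sigma\leq N .
\end{equation}

Next define $y$ by $e^{2my}=3N$, which is allowed because $3N\geq27>e^3$. Now $e^{-2ny}=(3N)^{-N}$ and $4\sinh^2my\leq3N$, so (\ref{cosh}) gives
\[
\|w\|^2\leq4\sum_{k=1}^m\frac1k+3N\,\frac{m+1}{2m}\leq4(1+\log m)+2N .
\]
We square (\ref{tracenorm}), move the square inside the integral by Jensen's inequality, and use that $1+\frac m3\leq\frac{2m}3$ and $\int e^{2\xi\cdot w-\|\xi\|^2}\d\xi=\pi^{m/2}e^{\|w\|^2}$. The result is
\[
\Big(\int_{\R^m}4\|K\|_{J_1}^2e^{-\|\xi\|^2}\frac{\d\xi}{(2\pi)^m}\Big)^{1/2}\leq\frac{4e^2}3\,\frac{m^3}{(4\pi)^{m/4}}\Big(\frac e{3N}\Big)^N .
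\]
Here $4e^2/3<10$ and $m^3(4\pi)^{-m/4}\leq(12/(e\log4\pi))^3<6$, so the claim follows from (\ref{pointwise}).
\end{proof}

\section{Large regime}

All the remaining frequencies are treated by the next lemma. Let $\Ch_r$ be the Chebyshev polynomial of degree $r$, so that $\Ch_r(\cos t)=\cos rt$ and $\Ch_r(\cosh t)=\cosh rt$.

\begin{lemma}\label{key}
Let $r\geq2$ be an even integer, let $J\geq1$ be an integer, and set $d=(r+4J-2)m$. If $d\leq\min(n,\sigma)$, then
\[
|F(\xi)|\leq\Ch_r\Big(1+\frac{\sigma-d}n\Big)^{-J}.
\]
\end{lemma}

\begin{proof}
Put $a=1+(\sigma-d)/n\geq1$, $D=-i\frac{\d}{\d\theta}$ and
\[
A=e^{-ig}De^{ig}=D+g' .
\]
We apply $A$ only to finite combinations of the $e^{i\nu\theta}$. It is symmetric, it changes frequencies by at most $m$, and $AR=-RA$ because $g'$ is odd. Let $E_0$ be the span of the $e^{i\nu\theta}$ with $|\nu|<n-rm$.

\emph{Step 1. There is a $J$-dimensional space $V\subset E_0\cap L_2^\epsilon$ such that $\|Aq\|\geq an\|q\|$ for all $q\in V$.}

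The real function $u=(1+g'/\sigma)/\sqrt2$ satisfies $\|u\|=1$ and $\langle g'u,u\rangle=\sigma$, since $g'$ and $g'^3$ integrate to zero. Let $\nu_1$ be the largest frequency strictly below $n-(r+1)m$, and define
\[
\nu_j=\nu_1-4m(j-1),\qquad v_j=e^{i\nu_j\theta}u,\qquad 1\leq j\leq J .
\]
Then $\nu_j\geq n-d\geq0$ and $v_j\in E_0$. The frequencies of $v_j$ lie within $m$ of $\nu_j$, and those of $Av_j$ within $2m$. So the $v_j$ are orthonormal and $\langle Av_j,v_k\rangle=0$ for $j\neq k$. As $uu'$ integrates to zero, we also have
\[
\langle Av_j,v_j\rangle=\nu_j+\sigma\geq an .
\]
By the min-max principle, the compression $A_0$ of $A$ to $E_0$ has orthonormal eigenvectors $\varphi_1,\dots,\varphi_J$ with eigenvalues $\lambda_j\geq an$. The vectors $R\varphi_j$ have the negative eigenvalues $-\lambda_j$, so they are orthogonal to every $\varphi_k$. Hence the $\varphi_j+\epsilon R\varphi_j\in L_2^\epsilon$ are nonzero orthogonal eigenvectors of $A_0^2$ with eigenvalues $\lambda_j^2$. On their span $V$ we have $\|Aq\|\geq\|A_0q\|\geq an\|q\|$.

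\emph{Step 2. If $q\in V$, then $f=\Ch_r(A/n)q$ belongs to $E$ and satisfies}
\begin{equation}\label{two}
\|Pe^{ig}f\|\leq\|q\|,\qquad\|f\|\geq\Ch_r(a)\|q\| .
\end{equation}

The frequencies of $f$ lie in $(-n,n)$, and $f\in L_2^\epsilon$ because $\Ch_r$ is even. Thus $f\in E$. Expand $e^{ig}q=\sum_\nu c_\nu e^{i\nu\theta}$, where the $c_\nu$ decay rapidly. Since $e^{ig}A=De^{ig}$,
\[
e^{ig}f=\sum_\nu\Ch_r(\nu/n)c_\nu e^{i\nu\theta}.
\]
The projection $P$ only keeps frequencies with $|\nu|\leq\kappa-1\leq n$, and for these $|\Ch_r(\nu/n)|\leq1$. This is the first inequality in (\ref{two}).

For the second one, write $\Ch_r(x)=\Ch_s(2x^2-1)$ with $s=r/2$. The derivative $\Ch_s'$ is at most $s^2=\Ch_s'(1)$ on $[-1,1]$ and is nondecreasing on $[1,\infty)$. So on $[-1,\infty)$ the graph of $\Ch_s$ lies above its tangent at $2a^2-1$. In other words there is a $C\geq0$ such that $\Ch_r(x)\geq\Ch_r(a)+C(x^2-a^2)$ for all real $x$. By Step 1,
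\[
\|f\|\|q\|\geq\langle f,q\rangle=\sum_\nu\Ch_r(\nu/n)|c_\nu|^2\geq\Ch_r(a)\|q\|^2+C\Big(\frac{\|Aq\|^2}{n^2}-a^2\|q\|^2\Big)\geq\Ch_r(a)\|q\|^2 .
\]

\emph{Step 3.} By (\ref{two}), $\Ch_r(A/n)V$ is a $J$-dimensional subspace of $E$ on which the contraction $Pe^{ig}P$ has norm at most $1/\Ch_r(a)$. Extend an orthonormal basis of this subspace to an orthonormal basis $f_1,\dots,f_p$ of $E$. Lemma \ref{heine} and Hadamard's inequality give $|F(\xi)|\leq\prod_j\|Pe^{ig}f_j\|\leq\Ch_r(a)^{-J}$.
\end{proof}

It remains to choose $r$ and $J$ and to integrate.

\begin{prop}\label{regime2}
We have
\[
\Big(\int_{\sigma>N}\big|F(\xi)-e^{-\|\xi\|^2/2}\big|^2\frac{\d\xi}{(2\pi)^m}\Big)^{1/2}\leq\sqrt{\Omega_m}\,n^{m/2}\exp\Big(-\frac{N^2}{100\,m^{5/2}}\Big).
\]
\end{prop}

\begin{proof}
We claim that for $\sigma>N$,
\begin{equation}\label{minbound}
|F(\xi)|\leq\min\Big\{\Big(\frac n\sigma\Big)^{2m},\delta\Big\},\qquad\delta=\exp\Big(m-\frac{N^2}{75\,m^{5/2}}\Big).
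\end{equation}
The first bound is trivial if $\sigma\leq n$. Otherwise use Lemma \ref{key} with $r=2m$ and $J=1$. Then $d\leq3m^2\leq n$, so $1+(\sigma-d)/n\geq\sigma/n$, and it suffices to recall that $\Ch_r(x)\geq x^r$ for $x\geq1$.

For the second bound take $J=\lfloor N/(10m)\rfloor$ and $r=4J$. Then $d\leq4N/5$, and since $\cosh t\leq1+0.51t^2$ for $t^2\leq1/5$,
\[
1+\frac{\sigma-d}n\geq1+\frac1{5m}\geq\cosh\frac5{8\sqrt m}.
\]
Lemma \ref{key}, or $|F|\leq1$ if $J=0$, together with $\cosh t\geq e^t/2$ gives
\[
\log|F(\xi)|\leq J\log2-\frac{5J^2}{2\sqrt m}\leq\frac{\sqrt m}4-\frac{2J^2}{\sqrt m},
\]
where the last step is the inequality of arithmetic and geometric means. Now $2J^2\geq\frac43(J+1)^2-4\geq\frac{N^2}{75m^2}-4$ and $\frac{\sqrt m}4+\frac4{\sqrt m}\leq m$, which proves (\ref{minbound}).

The Gaussian obeys the same bound, because $e^{-\|\xi\|^2/2}\leq e^{-\sigma^2/(4m)}\leq(2m/\sigma)^{2m}$. Hence so does the function $h$ which equals $\frac12|F(\xi)-e^{-\|\xi\|^2/2}|$ for $\sigma>N$ and vanishes elsewhere. As $\sigma\geq\sqrt2\|\xi\|$, the set $\{h>t\}$ has volume at most $\Omega_m(n/\sqrt2)^mt^{-1/2}$, and it is empty for $t\geq\delta$. Therefore
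\[
\int_{\R^m}\frac{4h^2\,\d\xi}{(2\pi)^m}\leq\frac{4\Omega_mn^m}{(2\sqrt2\pi)^m}\int_0^\delta2t^{1/2}\,\d t=\frac{16}3\Big(\frac{e^{3/2}}{2\sqrt2\pi}\Big)^m\Omega_mn^m\exp\Big(-\frac{N^2}{50\,m^{5/2}}\Big).
\]
The factor in front of $\Omega_m$ is less than $\frac{16}3(0.51)^3<1$.
\end{proof}

\section{Proof of the main Theorem}

\begin{proof}[Proof of Theorem \ref{L2}]
Propositions \ref{regime1} and \ref{regime2} show that $F$ is square integrable. So $\mathbf X$ has a square integrable density, and Plancherel's theorem reads $\Delta^{(2)}_{n,m}=(2\pi)^{-m/2}\|F-e^{-\|\cdot\|^2/2}\|_{L_2}$. Adding the bounds in the two propositions gives (\ref{maineq}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{L1}]
Both densities have total mass one, so $\Delta^{(1)}_{n,m}=2\int(\Psi-\mathscr P)_+$, as in Scheff\'e's lemma. On the cube $[-t,t]^m$ we use the Cauchy-Schwarz inequality, and outside it we use $(\Psi-\mathscr P)_+\leq\Psi$. A standard normal variable exceeds $t$ in absolute value with probability at most $e^{-t^2/2}$, so
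\[
\Delta^{(1)}_{n,m}\leq2(2t)^{m/2}\Delta+2me^{-t^2/2}.
\]
Choose $t^2=2\log\Delta^{-1}$ and note that $m\leq8^{m/4}\leq(8\log\Delta^{-1})^{m/4}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{approx}]
Since $\Omega_m\leq2^m$ and $2n\leq N^2$, we have $\sqrt{\Omega_m}\,n^{m/2}\leq N^m$. Stirling's formula gives $\Gamma(2N+1)\leq N^{2N}$ for $N\geq9$.

(a) The second term of (\ref{maineq}) is at most $N^{m-2N}\leq(\frac e{3N})^N$. We may thus take $\Delta=61(\frac e{3N})^N$ in Theorem \ref{L1}, and then $8\log\Delta^{-1}\leq N^4$. So both distances are at most $244N^m(\frac e{3N})^N$, and the hypothesis gives $244N^m\leq N^{2m}\leq e^{N/100}\leq(3/e)^N$. Finally, $N/\log N$ is increasing, so for $n\geq m^k$ the hypothesis follows from $m^{k-7/2}\geq200(k-1)\log m$. This holds in the ranges listed in the table.

(b) Here $m\leq\sqrt N$ and $N\geq10^{18}$. The latter gives $N^{1/4}\geq400\log N$, that is, $N^{2\sqrt N}\leq\exp(N^{3/4}/200)$. By (\ref{maineq}) we may take $\Delta=2N^{\sqrt N}\exp(-N^{3/4}/100)$ in Theorem \ref{L1}, and then $8\log\Delta^{-1}\leq N$. Hence
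\[
\Delta^{(1)}_{n,m}\leq8N^{5\sqrt N/4}\exp(-N^{3/4}/100)\leq\exp(-N^{3/4}/200).\qedhere
\]
\end{proof}

\begin{remark}\label{compare}
We check that the statements of \cite{CJ} follow with their original constants. Let $n\geq m^3$, $m\geq3$ and $\ell=1+\log m$. Theorem 0.1 there bounds $\Delta^{(2)}_{n,m}$ by a sum of four positive terms, of which the first and the third are
\begin{gather*}
I_1=\frac{16}{15}e^{13/24}(e^{9/8}+1)\,m^{3/2}\sqrt{\Omega_m}\Big(\frac m2\Big)^{m/4}\frac{(e^{3/2}\ell)^N}{\sqrt{N\,\Gamma(2N+1)}},\\
I_3=\sqrt{\Omega_m}\,n^{m/2}\exp\Big(-\frac{(1-c_1(m))^2N^2}{4c_2(m)(m+1)^{8/3}\ell^2}\Big).
\end{gather*}
The explicit constants satisfy $0<c_1(m)<1$ and $c_2(m)\geq(1+\sqrt\ell)^2/\ell$.

The unit ball contains a cube of side $2/\sqrt m$, so $\sqrt{\Omega_m}(m/2)^{m/4}\geq1$. It follows that $I_1\geq e^{3N/2}N^{-1/2}N^{-N}\geq60N^{-N}$, which exceeds the first term of (\ref{maineq}). The second term of (\ref{maineq}) is at most $I_3$ provided
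\[
4\ell(1+\sqrt\ell)^2\cdot\frac{(m+1)^{8/3}}{m^{5/2}}\geq100 .
\]
For $m=3$ the two factors exceed $50$ and $2.5$. For $m\geq4$ they exceed $61$ and $1.8$, the second one being smallest at $m=15$. Thus $\Delta^{(2)}_{n,m}\leq I_1+I_3$.

Theorem 0.2 in \cite{CJ} states that $\Delta^{(1)}_{n,m}\leq2(cm\log\Delta^{-1})^{m/4}\Delta$, with $\Delta=\Delta^{(2)}_{n,m}$ and $c=48$ or $80$, under hypotheses which force $m\geq4$ and $\Delta\leq3m(5m)^{-m/2}<1/e$. This is contained in Theorem \ref{L1}. In Corollary 0.3 of \cite{CJ} the thresholds for $m$ are $10^{19}$, $1140$, $34$, $11$, $6$, $5$, $4$, and the bounds on both distances exceed $I_1\geq N^{-N}$. So it is contained in Corollary \ref{approx}(a).
\end{remark}

\end{document}
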